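\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\sfd}{\mathsf d}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\D}{\mathrm D}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\LL}{\mathscr L}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\F}{\mathsf F}
\newcommand{\Ht}{\mathsf H}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\slope}{|\D^-\Ent|}
\newcommand{\ppi}{\boldsymbol\pi}
\newcommand{\ggamma}{\boldsymbol\gamma}

\title{Short proofs of the identification of gradients\\
and of heat flows in metric measure spaces}
\author{Claude}
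\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two identification theorems of Ambrosio, Gigli and
Savar\'e, in their original setting of Polish extended spaces with a
$\sigma$-finite measure $\mm$.
\begin{itemize}
\item The relaxed gradient equals the minimal weak upper gradient, so Lipschitz
functions are dense in energy. The proof applies the Hahn--Banach theorem in $L^1$
and then transports mass along the segment $(1+th)\mm$. It uses no gradient flow,
no entropy and no currents.
\item The $L^2$ gradient flow of Cheeger's energy is the Wasserstein gradient flow
of the entropy, in particular in all $CD(K,\infty)$ spaces. The proof needs no
approximation of $\mm$ by finite measures and no approximation of transport plans.
\end{itemize}
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to prove by a shorter route the two central results of
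Ambrosio, Gigli and Savar\'e \cite{AGS} on a metric measure space $(X,\sfd,\mm)$:
\begin{itemize}
\item[(i)] The gradient obtained by relaxing slopes of Lipschitz functions coincides
with the gradient defined by test plans (Theorem~\ref{thm:grad}, which is
\cite[Theorems 6.2 and 6.3]{AGS}).
\item[(ii)] The heat flow in $L^2$ coincides with the Wasserstein gradient flow of the
entropy (Theorems~\ref{thm:flows} and \ref{thm:CD}, which are
\cite[Theorems 8.5 and 9.3]{AGS}).
\end{itemize}
We keep the full generality of these statements. The distance and the total mass may
be infinite, and no doubling or Poincar\'e condition is imposed. No result of
\cite{AGS} is used. For (i) we rely only on textbook measure theory, functional
analysis and Kantorovich duality. For (ii) we also quote two general theorems on
convex functionals, from \cite{Brezis} and \cite{Book}, which are stated where they
are needed.

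The idea for (i) is the following. Let $\mm(X)=1$, let $f$ be bounded with weak upper
gradient $G$, and suppose that $f$ cannot be approximated by Lipschitz functions with
the right energy. The Hahn--Banach theorem in $L^1$ gives a \emph{bounded} function
$h$ such that
\[
\int hu\dd\mm\le\|\D u\|_2\quad\text{for all bounded Lipschitz }u,
\qquad\qquad \int hf\dd\mm>\|G\|_2 .
\]
By the first inequality, the segment $\mu_t=(1+th)\mm$ has Wasserstein speed at most
$1+o(1)$ near $t=0$. It is therefore the law of a random curve with that mean square
speed. This is a test plan, because $\mu_t\le(1+o(1))\mm$, and the upper gradient
inequality for it contradicts the second inequality.

Several proofs of (i), or of variants of it, are known. The original one
\cite{AGS,AGS13} first develops the calculus of relaxed gradients and the heat flow,
and then estimates the dissipation of entropy in two ways. Eriksson-Bique \cite{EB}
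constructs the approximations directly from discrete paths. His theorem includes the
exponent $p=1$, but it concerns the Newtonian space, which is a priori smaller than
the space defined by test plans. Closest to our argument are the duality proofs of
Savar\'e \cite{Sav} and of Lu\v ci\'c and Pasqualetto \cite{LP}, to whom the use of
convex duality in this problem is due. The first rests on a compactification of $X$,
a minimax theorem and two representations of the dual Cheeger energy. The second
embeds a complete separable metric space in a Banach space and applies Smirnov's
decomposition of normal currents to finite-dimensional projections. Both join $h^-$
to $h^+$ by a measure on curves whose time marginals are not controlled. They
therefore need a compactness argument for such measures, and reaching test plans is a
further step \cite{ADS,Sav}. We add the background mass $\mm$ and prescribe all the
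time marginals. Compactness is then automatic, and the plan is a test plan by
construction.

The two transport lemmas that we use are known in substance, and we prove both.
Lemma~\ref{le:speed} is Kuwada's lemma \cite{GKO}, \cite[Lemma 6.1]{AGS}, in the form
for general curves given by Gigli and Han \cite{GH}. Along segments in Euclidean space
it is the familiar comparison between $W_2$ and the $H^{-1}$ norm \cite{DNS,Peyre}.
Lemma~\ref{le:lift} is a special case of Lisini's theorem \cite{Lis07,Lis16}. To our
knowledge, it has not been observed that these lemmas and a separation argument
already give (i).

For (ii) we follow the strategy of Gigli, Kuwada and Ohta \cite{GKO}, and Gigli's
uniqueness argument \cite{Gigli}, as do \cite{AGS} and its version for compact spaces
\cite{Compact}. We shorten four steps of the general case.
\begin{itemize}
\item[(a)] Since (i) is now proved first, the rules of calculus reduce to those for
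functions of one variable.
\item[(b)] One difference inequality (Lemma~\ref{le:HL}) replaces the fine analysis of
the Hopf--Lax semigroup in \cite[Section 3]{AGS}.
\item[(c)] The moment--entropy estimate of \cite{AGS} is obtained directly for infinite
measures (Proposition~\ref{prop:heat}). This removes the $\Gamma$-convergence argument
of \cite[Sections 4.3, 4.4]{AGS}.
\item[(d)] Lower semicontinuity of the slope under $CD(K,\infty)$ is proved by
transporting only the common part of two measures (Lemma~\ref{le:lsc}). This replaces
the plans with bounded deformation of \cite{Gigli} and \cite[Section 9]{AGS}.
\end{itemize}
We treat only the exponent $2$, as \cite{AGS} does. We do not discuss the other results
of that paper, such as the supersolution property of the Hopf--Lax formula, its
Theorem 8.1 on flows with bounded densities, or the metric Brenier theorem.

Section~\ref{sec:prel} fixes the definitions. Section~\ref{sec:curves} contains the
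transport lemmas and Section~\ref{sec:grad} the proof of (i). Sections~\ref{sec:heat}
and \ref{sec:slope} study the heat flow and the slope of the entropy, and
Section~\ref{sec:flows} completes the proof of (ii).

\section{Preliminary notions}\label{sec:prel}

\subsection{Extended spaces and slopes}

Throughout, $(X,\tau,\sfd)$ is a \emph{Polish extended space}. This means that $\tau$
is a Polish topology, $\sfd:X^2\to[0,\infty]$ is a complete extended distance which is
$\tau\times\tau$-lower semicontinuous, and $\sfd$-convergence implies
$\tau$-convergence. Borel sets, compactness and weak convergence refer to $\tau$.
Lipschitz and absolute continuity refer to $\sfd$. We fix a nonnegative Borel measure
$\mm$ and a Borel $L$-Lipschitz function $V:X\to[0,\infty)$ with
\begin{equation}\label{eq:V}
\int\e^{-V^2}\dd\mm\le1,\qquad\text{so that}\quad\mm(\{V\le R\})\le\e^{R^2}.
\end{equation}
When no measure is shown, integrals over $X$ and the spaces $L^p$ refer to $\mm$.

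The \emph{slope} of $u:X\to\R$ is $|\D u|:=\lim_{r\downarrow0}S_ru$, where
\[
S_ru(x):=\sup\Big\{\frac{|u(y)-u(x)|}{\sfd(x,y)}:\ 0<\sfd(x,y)<r\Big\},
\qquad\sup\emptyset:=0.
\]
If $u$ is Borel, the sets $\{S_ru>a\}$ are projections of Borel sets, so $S_ru$ and
$|\D u|$ are universally measurable. We write $\|\D u\|_2$ for the $L^2$ norm of
$|\D u|$.

Let $\LL$ be the space of bounded Borel Lipschitz functions that vanish outside some
sublevel of $V$. It is dense in $L^2$, since $(1-n\,\sfd(\cdot,K))^+\downarrow\one_K$
for every compact subset $K$ of a sublevel. We use the cut-off functions
$\chi_N:=\min\{1,(N+1-V)^+\}\in\LL$ and the truncations
$f^{[N]}:=\max\{-N,\min\{f,N\}\}$.

\subsection{Test plans and weak upper gradients}

For an absolutely continuous curve $\gamma:[0,1]\to X$ with metric speed
$|\dot\gamma|$, we put $\mathcal E(\gamma):=\int_0^1|\dot\gamma_t|^2\dd t$ and
$\int_\gamma G:=\int_0^1G(\gamma_t)|\dot\gamma_t|\dd t$. For other curves
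$\mathcal E:=\infty$. Let $\e_t(\gamma):=\gamma_t$.

\begin{definition}[Test plans and weak upper gradients]
A test plan is a probability measure $\ppi$ on $C([0,1];X)$ such that
$\int\mathcal E\dd\ppi<\infty$ and $(\e_t)_\sharp\ppi\le C\mm$ for some $C$ and all
$t$. A property holds for almost every curve if it holds $\ppi$-a.e.\ for every test
plan $\ppi$. A measurable $G\ge0$ is a weak upper gradient of a measurable
$f:X\to\R$ if
\begin{equation}\label{eq:wug}
|f(\gamma_1)-f(\gamma_0)|\le\int_\gamma G<\infty\qquad\text{for almost every curve.}
\end{equation}
\end{definition}

The plans in \cite[Theorem 6.2]{AGS} are only required to be concentrated on
$\{\mathcal E<\infty\}$ and to satisfy the marginal bound on each sublevel of $V$. This
gives the same negligible sets, because the normalized restrictions of such a plan to
the sets $\{\mathcal E(\gamma)\le n,\ V(\gamma_0)\le n\}$ are test plans in our sense.
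By the Cauchy--Schwarz inequality, every test plan satisfies
\begin{equation}\label{eq:CS}
\int\!\!\int_\gamma G\dd\ppi\le
\Big(\int_0^1\!\!\int G^2\dd(\e_t)_\sharp\ppi\dd t\Big)^{1/2}
\Big(\int\mathcal E\dd\ppi\Big)^{1/2}\le C_{\ppi}\|G\|_2 .
\end{equation}
Slopes of Borel Lipschitz functions are weak upper gradients, since
$|(u\circ\gamma)'|\le|\D u|(\gamma)|\dot\gamma|$ a.e. We recall two more standard
facts, with their proofs.

\begin{lemma}[Closure and behaviour along curves]\label{le:wug}
\textup{(a)} If $G_n$ is a weak upper gradient of $f_n$, $f_n\to f$ a.e.\ and
$G_n\rightharpoonup G$ in $L^2$, then $G$ is a weak upper gradient of $f$.

\textup{(b)} $G$ is a weak upper gradient of $f$ if and only if, for almost every
curve, $f\circ\gamma$ agrees a.e.\ and at $t=0,1$ with an absolutely continuous function
$f_\gamma$ such that $|f_\gamma'|\le G(\gamma)|\dot\gamma|\in L^1(0,1)$.
\end{lemma}

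\begin{proof}
(a) Fatou's lemma and \eqref{eq:CS} give
$\int|f(\gamma_1)-f(\gamma_0)|\dd\ppi\le\int\!\int_\gamma G\dd\ppi<\infty$ for every
test plan. If \eqref{eq:wug} failed on a set of positive measure, the normalized
restriction to that set would violate this inequality.

(b) The condition is clearly sufficient. Conversely, restricting the curves of a test
plan to $[s,t]$ and rescaling time gives a test plan. Let $\lambda$ be Lebesgue measure
plus $\delta_0+\delta_1$. By Fubini's theorem, almost every curve satisfies
$|f(\gamma_t)-f(\gamma_s)|\le\int_s^tG(\gamma_r)|\dot\gamma_r|\dd r$ for
$\lambda\otimes\lambda$-a.e.\ $s<t$. Thus both functions
$\int_0^tG(\gamma_r)|\dot\gamma_r|\dd r\pm f(\gamma_t)$ are $\lambda$-essentially
nondecreasing, and the claim follows.
\end{proof}

Suppose that $f$ has a weak upper gradient in $L^2$. By (a), these gradients form a
closed convex set, whose element of least norm is denoted by $|\D f|_w$. By (b), the
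minimum of two weak upper gradients is another one, so $|\D f|_w\le G$ a.e.\ for every
weak upper gradient $G$. Applying the calculus of one variable to $f_\gamma$ and
$g_\gamma$, we see that $|\D f|_w=0$ a.e.\ on each level set of $f$, and that
\begin{gather}
|\D(f+sg)|_w\le|\D f|_w+|s||\D g|_w,\qquad
|\D\phi(f)|_w\le|\phi'(f)||\D f|_w,\label{eq:chain}\\
|\D(f\vee g)|_w^2+|\D(f\wedge g)|_w^2\le|\D f|_w^2+|\D g|_w^2,\qquad
\big|\D\sqrt{f^2+g^2}\big|_w^2\le|\D f|_w^2+|\D g|_w^2.\label{eq:pair}
\end{gather}
Here $\phi$ is Lipschitz and piecewise $C^1$. For the first inequality in
\eqref{eq:pair}, argue separately on $\{f\ge g\}$ and $\{f<g\}$. Applying
\eqref{eq:chain} to $f^{[N]}$ and to $f-f^{[N]}$ gives
\begin{equation}\label{eq:trunc}
|\D f^{[N]}|_w=|\D f|_w\one_{\{|f|<N\}}.
\end{equation}

\subsection{Wasserstein distance, entropy and gradient flows}

For probability measures $\mu,\nu$, let $W_2^2(\mu,\nu)$ be the infimum of
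$\int\sfd^2\dd\ggamma$ over their couplings $\ggamma$. Since $\sfd^2$ is lower
semicontinuous, the infimum is attained and Kantorovich duality holds
\cite[Theorems 4.1 and 5.10(i)]{Villani}:
\begin{equation}\label{eq:dual}
\tfrac12W_2^2(\mu,\nu)=\sup\Big\{\int\psi\dd\nu-\int\varphi\dd\mu:\
\varphi,\psi\in C_b(X),\ \psi(x)-\varphi(y)\le\tfrac12\sfd^2(x,y)\Big\}.
\end{equation}
In particular $W_2^2$ is jointly convex and weakly lower semicontinuous. The usual
gluing of couplings shows that $W_2$ is a complete extended distance.

We set $\Ent(\mu):=\int\rho\log\rho$ if $\mu=\rho\mm$ is a probability measure with
$\int V^2\dd\mu<\infty$, and $\Ent(\mu):=+\infty$ otherwise. This is well defined
because of the convexity inequality
\begin{equation}\label{eq:young}
r\log r-r\ge-V^2r-\e^{-V^2}\qquad(r\ge0).
\end{equation}
The same inequality shows that, for $\rho\mm$ in the domain $D(\Ent)$,
\begin{equation}\label{eq:dom}
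0\le a\le\rho\quad\Longrightarrow\quad
|a\log a|\le\rho\log^+\!\rho+V^2\rho+\e^{-V^2}\in L^1 .
\end{equation}
The \emph{descending slope} is defined on $D(\Ent)$, where all statements about it are
understood, by
\[
\slope(\mu):=\limsup_{W_2(\mu,\nu)\to0}\frac{(\Ent(\mu)-\Ent(\nu))^+}{W_2(\mu,\nu)}
\]
(it is $0$ at isolated points). It is an \emph{upper gradient} if
$|\Ent(\mu_t)-\Ent(\mu_s)|\le\int_s^t\slope(\mu_r)|\dot\mu_r|\dd r$ along every
absolutely continuous curve in $D(\Ent)$. A \emph{gradient flow of $\Ent$} is a locally
absolutely continuous curve $(\mu_t)_{t\ge0}$ in $D(\Ent)$ such that
\begin{equation}\label{eq:EDE}
\Ent(\mu_0)=\Ent(\mu_t)+\frac12\int_0^t\big(|\dot\mu_s|^2+\slope^2(\mu_s)\big)\dd s
\qquad\text{for all }t\ge0.
\end{equation}

\section{Hopf--Lax formula and curves of measures}\label{sec:curves}

In this section we bound the Wasserstein speed of a curve of densities, and we represent
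a Lipschitz curve of measures by a random path. We put
$Q_t\varphi(x):=\inf_y\{\varphi(y)+\sfd^2(x,y)/2t\}$.

\begin{lemma}[A difference inequality]\label{le:HL}
Let $K$ be a compact subset of a sublevel of $V$, and let $\varphi:X\to[-M,0]$ be
continuous on $K$ and zero outside $K$. Then the functions $Q_t\varphi$, $0<t\le1$,
belong to $\LL$ and vanish outside a common sublevel of $V$. Moreover
\begin{equation}\label{eq:HL}
\frac s{2t}\,|\D Q_s\varphi|^2\le\frac{Q_s\varphi-Q_t\varphi}{t-s}\le\frac Ms
\qquad(0<s<t\le1).
\end{equation}
\end{lemma}

\begin{proof}
Write $Q_t=Q_t\varphi$. We have
$Q_t(x)=\min\{0,\min_{y\in K}[\varphi(y)+\sfd^2(x,y)/2t]\}$. Hence $Q_t$ is lower
semicontinuous, takes values in $[-M,0]$, and vanishes where
$\sfd(\cdot,K)\ge\sqrt{2M}$. The infimum defining $Q_t(x)$ is attained at a point whose
distance $r_t(x)$ from $x$ is at most $\sqrt{2tM}$. Using these minimizers as
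competitors at other times and at other points, we get
\[
\frac{r_s^2}{2st}\le\frac{Q_s-Q_t}{t-s}\le\frac{r_t^2}{2st}\le\frac Ms,\qquad
Q_s(x')-Q_s(x)\le\sfd(x,x')\,\frac{2r_s(x)+\sfd(x,x')}{2s}.
\]
By the last inequality the bounded functions $Q_s$ are Lipschitz. So
$R:=\big(2st(Q_s-Q_t)/(t-s)\big)^{1/2}$ is $\sfd$-continuous, and $r_s\le R$. The last
inequality, together with the one obtained by exchanging $x$ and $x'$, now gives
$|\D Q_s|\le R/s$.
\end{proof}

\begin{lemma}[Wasserstein speed]\label{le:speed}
Let $\mu_t=\rho_t\mm$, $t\in[0,T]$, be probability measures, with $t\mapsto\rho_t\in L^2$
continuous on $[0,T]$ and locally Lipschitz on $(0,T]$. Let $v\in L^2(0,T)$ be
nonnegative and such that, for a.e.\ $t$,
\[
\int u\,\dot\rho_t\le v(t)\,\|\D u\|_{L^2(\mu_t)}\qquad\text{for all }u\in\LL .
\]
Then $W_2(\mu_s,\mu_t)\le\int_s^tv$ for all $s<t$.
\end{lemma}

\begin{proof}
It suffices to show that $W_2^2(\mu_s,\mu_t)\le(t-s)\int_s^tv^2$. Indeed the curve is
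then absolutely continuous, and $|\dot\mu_t|\le v(t)$ at Lebesgue points of $v^2$. By
rescaling time we may take $s=0$ and $t=1$.

Let $\varphi$ be as in Lemma~\ref{le:HL}. By \eqref{eq:HL}, the curve
$t\mapsto Q_t\varphi\in L^2$ is locally Lipschitz on $(0,1]$, and its derivative is at
most $-\frac12|\D Q_t\varphi|^2$. With $A_t:=\|\D Q_t\varphi\|_{L^2(\mu_t)}$, the
product rule gives
\[
\frac{\mathrm d}{\mathrm dt}\int Q_t\varphi\,\rho_t\le-\tfrac12A_t^2+v(t)A_t
\le\tfrac12v^2(t)\qquad\text{for a.e. }t .
\]
Integrate over $(\eps,1)$, use $Q_\eps\varphi\le\varphi$ and let $\eps\downarrow0$. This
yields $\int Q_1\varphi\dd\mu_1-\int\varphi\dd\mu_0\le\frac12\int_0^1v^2$.

Now let $(\varphi,\psi)$ be admissible in \eqref{eq:dual}. Subtracting a constant from
both functions, we may assume $\varphi\le0$. Then $\psi\le Q_1(\varphi\one_K)$ for every
$K$. Apply the previous bound to $\varphi\one_K$ and let $\mu_0(K)\uparrow1$.
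\end{proof}

\begin{lemma}[Lifting]\label{le:lift}
Let $(\mu_t)_{t\in[0,1]}$ be a weakly continuous curve of probability measures with
$W_2(\mu_s,\mu_t)\le\Lambda|t-s|$. Then there is a probability measure $\ppi$ on
$C([0,1];X)$ with $(\e_t)_\sharp\ppi=\mu_t$ for all $t$ and
$\int\mathcal E\dd\ppi\le\Lambda^2$.
\end{lemma}

\begin{proof}
Let $\mathbb D$ be the set of dyadic rationals in $[0,1]$. For $x\in X^{\mathbb D}$ let
$v_n$ be the step function equal to $2^n\sfd(x_{k2^{-n}},x_{(k+1)2^{-n}})$ on
$(k2^{-n},(k+1)2^{-n})$, and let $E_n(x):=\int_0^1v_n^2$. The functions $E_n$ are lower
semicontinuous, and $E_n\le E_{n+1}$ by the triangle inequality.

Glue optimal couplings between consecutive measures $\mu_{k2^{-n}}$, and take the other
coordinates independent. This gives a probability measure $P_n$ on $X^{\mathbb D}$ with
marginals $\mu_t$, $t\in\mathbb D$, and $\int E_n\dd P_n\le\Lambda^2$. As the marginals
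are fixed, $(P_n)$ is tight. A weak limit point $P$ has the same marginals and satisfies
$\int E_j\dd P\le\Lambda^2$ for all $j$. Hence $\int\sup_jE_j\dd P\le\Lambda^2$.

If $\sup_jE_j(x)<\infty$, then $(v_n)$ has a weak limit point $v$ in $L^2(0,1)$, and
$\sfd(x_s,x_t)\le\int_s^tv$ for dyadic $s<t$. By completeness, $x$ extends to a curve
$\gamma$ with $\mathcal E(\gamma)\le\sup_jE_j(x)$. The map $x\mapsto\gamma$ is Borel,
since each $\gamma_t$ is a limit of coordinates. The image $\ppi$ of $P$ has the required
marginals at dyadic times, and by weak continuity at all times.
\end{proof}

\section{Identification of relaxed and weak upper gradients}\label{sec:grad}

The whole difficulty of the identification lies in the next statement.

\begin{proposition}[Approximation]\label{prop:approx}
Let $f\in L^2$ have a weak upper gradient $G\in L^2$, and let $N\ge1$. Then there are
$u_j\in\LL$ with $|u_j|\le N\chi_N$, $u_j\to\chi_Nf^{[N]}$ in $L^2$, and
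\[
\limsup_{j\to\infty}\|\D u_j\|_2\le\|G\|_2+L\,\|f\one_{\{V\ge N\}}\|_2 .
\]
\end{proposition}

\begin{proof}
Put $g:=f^{[N]}$, which also has $G$ as a weak upper gradient, and $B:=\{V\le N+1\}$.
We may assume $\mm(B)>0$ and set $\nn:=\one_B\mm/\mm(B)$. Fix $a>\|G\|_{L^2(\nn)}$. We
claim that $g$ lies in the $L^1(\nn)$-closure of the convex set
\[
\mathcal C:=\{u\text{ bounded, Borel and Lipschitz}:\ \|\D u\|_{L^2(\nn)}\le a\}.
\]
If not, since $0\in\mathcal C$, the Hahn--Banach theorem gives $h\in L^\infty(\nn)$ with
$\int hu\dd\nn\le a<\int hg\dd\nn$ for all $u\in\mathcal C$. By homogeneity,
$\int hu\dd\nn\le\|\D u\|_{L^2(\nn)}$ for all bounded Borel Lipschitz $u$. Taking
$u=\pm1$ shows that $\int h\dd\nn=0$.

For $\delta\in(0,1)$ put $\eps:=\delta/\|h\|_{L^\infty(\nn)}$ and
\[
\mu_t:=(1+\eps th)\,\nn,\qquad t\in[0,1].
\]
These are probability measures with $(1-\delta)\nn\le\mu_t\le(1+\delta)\nn$. So
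Lemma~\ref{le:speed} applies with the constant $v=\eps/\sqrt{1-\delta}$.
Lemma~\ref{le:lift} then gives a measure $\ppi$ with marginals $\mu_t$ and
$\int\mathcal E\dd\ppi\le v^2$, which is a test plan. By \eqref{eq:wug} and
\eqref{eq:CS},
\[
\eps a<\eps\int hg\dd\nn=\int\big(g(\gamma_1)-g(\gamma_0)\big)\dd\ppi
\le\int\!\!\int_\gamma G\dd\ppi
\le\eps\sqrt{\frac{1+\delta}{1-\delta}}\;\|G\|_{L^2(\nn)} .
\]
This is false for small $\delta$, and the claim is proved.

Letting $a\downarrow\|G\|_{L^2(\nn)}$, we find bounded Borel Lipschitz functions
$w_j\to g$ in $L^1(B,\mm)$ with $\limsup_j\|\D w_j\|_{L^2(B,\mm)}\le\|G\|_2$. Truncation
does not increase slopes, so we may assume $|w_j|\le N$. Then $w_j\to g$ in
$L^2(B,\mm)$. The functions $u_j:=\chi_Nw_j$ have the required properties, because
$|\D u_j|\le(|\D w_j|+L|w_j|\one_{\{V\ge N\}})\one_B$.
\end{proof}

A function $G\in L^2$ is a \emph{relaxed gradient} of $f\in L^2$ if there are Borel
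Lipschitz functions $u_n\to f$ in $L^2$ such that $|\D u_n|$ converges weakly in $L^2$ to
some $\tilde G\le G$. The relaxed gradient of least norm is denoted by $|\D f|_*$.
Cheeger's gradients \cite{Cheeger} are defined in the same way, with arbitrary $u_n$ and
with upper gradients in place of slopes. A \emph{Newtonian gradient} \cite{Shan} is a
Borel $G\in L^2$ for which \eqref{eq:wug} holds outside a family of rectifiable curves of
zero $2$-modulus. This means that \eqref{eq:wug} holds on all curves with
$\int_\gamma H<\infty$, for some nonnegative Borel $H\in L^2$.

\begin{theorem}[Identification of the gradients]\label{thm:grad}\
\begin{itemize}
\item[(i)] A function $f\in L^2$ has a relaxed gradient if and only if it has a weak
upper gradient in $L^2$. In this case $|\D f|_*=|\D f|_w$, and there are $u_n\in\LL$ with
$u_n\to f$ and $|\D u_n|\to|\D f|_w$ in $L^2$.
\item[(ii)] Let $f$ be measurable, with $f^{[N]}\in L^2$ for all $N$. Then $f$ has a weak
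upper gradient in $L^2$ if and only if every $f^{[N]}$ has a relaxed gradient and the
function $|\D f|_*$, defined as $|\D f^{[N]}|_*$ on $\{|f|<N\}$, belongs to $L^2$. In this
case $|\D f|_*=|\D f|_w$.
\item[(iii)] Up to the choice of representatives, Cheeger's space and the Newtonian space
coincide with the space in \textup{(i)}, with the same minimal gradients.
\end{itemize}
\end{theorem}

\begin{proof}
(i) By Lemma~\ref{le:wug}(a), every relaxed gradient is a weak upper gradient. Conversely,
Proposition~\ref{prop:approx} with $G=|\D f|_w$ and a diagonal argument give $u_n\in\LL$
with $u_n\to f$ in $L^2$ and $\limsup_n\|\D u_n\|_2\le\|G\|_2$. Every weak limit point of
$|\D u_n|$ is a weak upper gradient of norm at most $\|G\|_2$, so it equals $G$. Hence
$|\D u_n|\to G$ weakly and, by the bound on the norms, strongly. Thus $G$ is a relaxed
gradient, and it lies below all the others.

(ii) By (i) and \eqref{eq:trunc}, the definition of $|\D f|_*$ is consistent. They also
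give the ``only if'' part and the equality. Conversely, $|\D f^{[N]}|_w$ vanishes on
$\{|f|\ge N\}$, so $|\D f|_*$ is a weak upper gradient of every $f^{[N]}$. By
Lemma~\ref{le:wug}(a) it is one of $f$.

(iii) Cheeger's gradients are weak upper gradients by Lemma~\ref{le:wug}(a), and Newtonian
gradients are so by \eqref{eq:CS}. Conversely, by (i), $G=|\D f|_w$ is a gradient in
Cheeger's sense. For the Newtonian space we use Fuglede's argument. Choose $G$ Borel. After
passing to a subsequence in (i), the function
$G+\sum_n\big(|u_{n+1}-u_n|+\big||\D u_n|-G\big|\big)$ has a Borel majorant $H\in L^2$. On a
nonconstant curve with $\int_\gamma H<\infty$, parametrized by arc length, the functions
$u_n$ converge almost everywhere and $|\D u_n|\to G$ in $L^1$. So the $u_n$ are
equicontinuous along the curve and converge at all its points. Hence the representative
$\lim_nu_n$ of $f$, set to $0$ where there is no finite limit, satisfies \eqref{eq:wug} on
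this curve.
\end{proof}

\section{The $L^2$ gradient flow of Cheeger's energy}\label{sec:heat}

\emph{Cheeger's energy} is $\Ch(f):=\frac12\int|\D f|_*^2=\frac12\int|\D f|_w^2$, set to
$+\infty$ if $f\in L^2$ has no relaxed gradient. It is convex, it is lower semicontinuous by
Lemma~\ref{le:wug}(a), and it is finite on the dense set $\LL$. By the theory of convex
functionals on Hilbert spaces \cite[Chapter III]{Brezis}, each $f_0\in L^2$ is the starting
point of a unique curve $f_t=\Ht_tf_0$ in $L^2$ which is continuous on $[0,\infty)$, locally
Lipschitz on $(0,\infty)$, and satisfies, for a.e.\ $t$,
\begin{equation}\label{eq:subdiff}
-\int g\,\dot f_t\le\Ch(f_t+g)-\Ch(f_t)\qquad\text{for all }g\in L^2 .
\end{equation}

\begin{lemma}[Integration by parts and comparison]\label{le:parts}
For a.e.\ $t$, all $g\in D(\Ch)$ and all Lipschitz $\phi\in C^1(\R)$ with $\phi(0)=0$,
\begin{equation}\label{eq:parts}
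\Big|\int g\,\dot f_t\Big|\le\int|\D g|_w|\D f_t|_w,\qquad
\int\phi(f_t)\,\dot f_t=-\int\phi'(f_t)|\D f_t|_w^2 .
\end{equation}
If $f_0\le g_0$, then $\Ht_tf_0\le\Ht_tg_0$. In particular $\Ht_t$ preserves nonnegativity.
\end{lemma}

\begin{proof}
For \eqref{eq:parts}, insert $sg$ and $s\phi(f_t)$ in \eqref{eq:subdiff}, use
\eqref{eq:chain}, and let $s\to0$ from both sides. Next let $g_t:=\Ht_tg_0$ and
$w_t:=(f_t-g_t)^+$. By \eqref{eq:subdiff} and \eqref{eq:pair},
\[
\frac12\frac{\mathrm d}{\mathrm dt}\int w_t^2=\int w_t(\dot f_t-\dot g_t)
\le\Ch(f_t\wedge g_t)-\Ch(f_t)+\Ch(f_t\vee g_t)-\Ch(g_t)\le0.\qedhere
\]
\end{proof}

The \emph{Fisher information} of a nonnegative $f\in L^1$ is $\F(f):=8\,\Ch(\sqrt f)$. It is
convex by \eqref{eq:pair}, and lower semicontinuous in $L^1$ because $\Ch$ is so in $L^2$. If
also $f\in D(\Ch)$, then
\begin{equation}\label{eq:Fisher}
\F(f)=\int_{\{f>0\}}\frac{|\D f|_w^2}{f}=\lim_{\eps\downarrow0}\F_\eps(f),
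\qquad\text{where}\quad\F_\eps(f):=\int\frac{|\D f|_w^2}{f+\eps}.
\end{equation}
The second equality is monotone convergence. In the first one, ``$\le$'' follows from
\eqref{eq:chain} applied to $\sqrt{f+\eps}-\sqrt\eps$, which tends to $\sqrt f$ in $L^2$. The
inequality ``$\ge$'' follows from \eqref{eq:trunc} and \eqref{eq:chain} applied to
$f^{[N]}=\min\{\sqrt f,\sqrt N\}^2$.

\begin{proposition}[Mass, entropy and speed]\label{prop:heat}
Let $f_0\in L^2$ be nonnegative, with $z:=\int f_0\in(0,\infty)$ and $\int V^2f_0<\infty$.
Then $f_t=\Ht_tf_0$ satisfies $\int f_t=z$ and, for $0\le s<t$,
\begin{gather}
\int V^2f_t+\frac12\int_0^t\F(f_r)\dd r\le\e^{8L^2t}\,Y_0,\qquad
Y_0:=2+\int f_0\big(\log(1+f_0)+2V^2\big),\label{eq:moment}\\
\int f_t\log f_t+\int_0^t\F(f_r)\dd r=\int f_0\log f_0,\label{eq:diss}\\
W_2(z^{-1}f_s\mm,\,z^{-1}f_t\mm)\le z^{-1/2}\int_s^t\sqrt{\F(f_r)}\dd r.\label{eq:kuwada}
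\end{gather}
\end{proposition}

\begin{proof}
For $0<\eps\le1$ and $r\ge0$ put
\[
\eta_\eps(r):=\int_0^r\log(s+\eps)\dd s,\qquad
\theta_\eps(r):=\eta_\eps(r)-r\log\eps=\int_0^r\log(1+s/\eps)\dd s .
\]
Then $r\log r-r\le\eta_\eps(r)\le r\log(1+r)$ and $0\le\theta_\eps(r)\le r^2/2\eps$. Since
$\theta_\eps'$ is Lipschitz, \eqref{eq:parts} gives
\begin{equation}\label{eq:theta}
\int\theta_\eps(f_t)+\int_0^t\F_\eps(f_r)\dd r=\int\theta_\eps(f_0).
\end{equation}
For $k\ge1$ take $\eps:=\e^{-2k^2}$ and $w:=(k^2-V^2)^+\in\LL$, and define
\[
Y(t):=2+\int\big(\theta_\eps(f_t)-2wf_t\big).
\]
The integrand equals $\eta_\eps(f_t)+2\min\{V,k\}^2f_t$, so $Y(0)\le Y_0$. It is nonnegative on
$\{V>k\}$. On $\{V\le k\}$ it is at least $V^2f_t-\e^{-V^2}$, by \eqref{eq:young}. Since
$\eps k^2\mm(\{V\le k\})\le1$ by \eqref{eq:V}, we obtain
\[
Y(t)\ge1+\int_{\{V\le k\}}V^2f_t\ge\int_{\{V\le k\}}V^2(f_t+\eps).
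\]
Now $|\D w|\le2LV\one_{\{V\le k\}}$, so \eqref{eq:theta}, \eqref{eq:parts} and the
Cauchy--Schwarz inequality give
\[
Y'\le-\F_\eps(f_t)+4L\sqrt{Y\,\F_\eps(f_t)}\le-\tfrac12\F_\eps(f_t)+8L^2Y .
\]
By Gronwall's lemma, $Y(t)+\frac12\int_0^t\F_\eps(f_r)\dd r\le\e^{8L^2t}Y_0$. Let $k\to\infty$.
We get $\int V^2f_t<\infty$, hence $f_t\in L^1$ because $f_t\in L^2$ and
$\mm(\{V\le1\})<\infty$. Then \eqref{eq:moment} follows from \eqref{eq:Fisher}.

By \eqref{eq:parts} and \eqref{eq:Fisher},
\[
\Big|\int\chi_N\dot f_r\Big|\le L\int_{\{V\ge N\}}|\D f_r|_w
\le\frac LN\Big(\F(f_r)\int V^2f_r\Big)^{1/2}.
\]
Integrating in $r$ and letting $N\to\infty$ gives $\int f_t=z$. We may therefore replace
$\theta_\eps$ by $\eta_\eps$ in \eqref{eq:theta}. Letting $\eps\downarrow0$ yields
\eqref{eq:diss}, by dominated and monotone convergence. Finally, \eqref{eq:parts} gives
$\int u\dot f_t\le\sqrt{\F(f_t)}\,\|\D u\|_{L^2(f_t\mm)}$ for $u\in\LL$, so \eqref{eq:kuwada}
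follows from Lemma~\ref{le:speed}.
\end{proof}

\begin{proposition}[Initial data with finite entropy]\label{prop:general}
Every $\mu_0=f_0\mm\in D(\Ent)$ is the starting point of a curve $\mu_t=f_t\mm$ in $D(\Ent)$,
with $t\mapsto f_t$ continuous in $L^1$, such that for some $v\in L^2_{\rm loc}[0,\infty)$
\begin{equation}\label{eq:v}
W_2(\mu_s,\mu_t)\le\int_s^tv,\qquad\sqrt{\F(f_t)}\le v(t)\ \text{a.e.},\qquad
\Ent(\mu_t)+\int_0^tv^2\le\Ent(\mu_0).
\end{equation}
\end{proposition}

\begin{proof}
Let $f^n_t:=\Ht_t(\min\{f_0,n\})$, whose mass $z_n$ increases to $1$. By comparison $f^n_t$
increases to some $f_t$, and $\|f_t-f^n_t\|_1=1-z_n$. Each curve $f^n$ is continuous in $L^2$,
nonnegative and of constant mass, hence continuous in $L^1$. So the uniform limit $f$ is
continuous in $L^1$.

The bound \eqref{eq:moment} is uniform in $n$. Thus $\int V^2f_t<\infty$, and a subsequence of
$v_n(t):=\sqrt{\F(f^n_t)}$ converges weakly to some $v$ in every $L^2(0,T)$. The first
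inequality in \eqref{eq:v} follows from \eqref{eq:kuwada} and the lower semicontinuity of
$W_2$. The second follows from the lower semicontinuity of $\F$ and Fatou's lemma on arbitrary
time intervals. For the third, pass to the limit in \eqref{eq:diss}, using \eqref{eq:dom} on
the right and Fatou's lemma with \eqref{eq:young} on the left.
\end{proof}

\section{Slope of the entropy and Fisher information}\label{sec:slope}

We now compare $\slope^2$ with $\F$. The upper bound is first proved for regular densities, by
the argument of \cite[Theorem 20.1]{Villani} and \cite[Theorem 7.5]{AGS}.

\begin{lemma}[Regular densities]\label{le:regular}
Let $\mu=\rho\mm$ be a probability measure with $\rho=u^2+c\,\e^{-2V^2}$, where $u\in\LL$ and
$c>0$. Then $\slope(\mu)\le2\|\D u\|_2+4L\sqrt c$.
\end{lemma}

\begin{proof}
The function $\ell:=\log\rho$ is the sum of $-2V^2$ and the bounded Lipschitz function
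$\log(c+u^2\e^{2V^2})$. Hence $|\ell(x)-\ell(y)|\le C(1+V(x)+\sfd(x,y))\,\sfd(x,y)$. Let
$\nu\in D(\Ent)$, let $W:=W_2(\mu,\nu)<\infty$, and let $\ggamma$ be an optimal coupling. By the
convexity of $s\log s$, for every $r\in(0,1)$,
\[
\Ent(\mu)-\Ent(\nu)\le\int\big(\ell(x)-\ell(y)\big)\dd\ggamma
\le W\Big(\|S_r\ell\|_{L^2(\mu)}+C\big\|(1+V(x))\one_{\{\sfd\ge r\}}\big\|_{L^2(\ggamma)}+CW\Big).
\]
The middle term tends to $0$ with $W$, because $\ggamma(\{\sfd\ge r\})\le W^2/r^2$ and
$V\in L^2(\mu)$. Thus $\slope(\mu)\le\|S_r\ell\|_{L^2(\mu)}$. Letting $r\downarrow0$, dominated
convergence gives $\slope(\mu)\le\|\D\ell\|_{L^2(\mu)}=2\|\D\sqrt\rho\|_2$. Finally,
$|\D\sqrt\rho|\le|\D u|+2L\sqrt c\,V\e^{-V^2}$, and $\|V\e^{-V^2}\|_2\le1$ by \eqref{eq:V}.
\end{proof}

The hypothesis of \cite[Theorem 8.5]{AGS} is the following lower semicontinuity property, for
measures $\mu_n=\rho_n\mm$ and $\mu=\rho\mm$ in $D(\Ent)$:
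\begin{equation}\label{eq:LSC}
\left.\begin{gathered}\|\rho_n-\rho\|_1\to0,\quad\textstyle\int V^2\rho_n\to\int V^2\rho,\\
\textstyle\sup_n\Ent(\mu_n)<\infty\end{gathered}\right\}
\quad\Longrightarrow\quad\slope(\mu)\le\liminf_{n\to\infty}\slope(\mu_n).
\end{equation}

\begin{theorem}[Slope and Fisher information]\label{thm:slope}
For all $\mu=\rho\mm\in D(\Ent)$ we have $\F(\rho)\le\slope^2(\mu)$. If \eqref{eq:LSC} holds,
then $\F(\rho)=\slope^2(\mu)$.
\end{theorem}

\begin{proof}
Take the curve of Proposition~\ref{prop:general} starting from $\mu$. If $\mu_t=\mu$ for some
$t>0$, then $v=0$ a.e.\ on $(0,t)$, and $\F(\rho)=0$ by lower semicontinuity. Otherwise
\eqref{eq:v} gives
\[
\frac{\Ent(\mu)-\Ent(\mu_t)}{W_2(\mu,\mu_t)}\ge\frac{\int_0^tv^2}{\int_0^tv}
\ge\frac1t\int_0^tv\ge\frac1t\int_0^t\sqrt{\F(f_s)}\dd s ,
\]
and the first claim follows as $t\downarrow0$.

Now assume \eqref{eq:LSC} and $\F(\rho)<\infty$, and apply Proposition~\ref{prop:approx} to
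$f=\sqrt\rho$. For fixed $N$ the approximations are uniformly bounded and vanish outside
$\{V\le N+1\}$. So the integrals of $V^2u_j^2$ and of $u_j^2\log(1+u_j^2)$ converge to those for
$\chi_Nf^{[N]}$, and $\chi_Nf^{[N]}\uparrow f$ as $N\to\infty$. A diagonal argument gives
$u_n\in\LL$ with $u_n\to\sqrt\rho$ in $L^2$ and
\[
\limsup_n2\|\D u_n\|_2\le\sqrt{\F(\rho)},\qquad\int V^2u_n^2\to\int V^2\rho,\qquad
\sup_n\int u_n^2\log(1+u_n^2)<\infty .
\]
The probability densities $\rho_n:=z_n^{-1}(u_n^2+n^{-1}\e^{-2V^2})$, where $z_n\to1$, satisfy the
premises of \eqref{eq:LSC}. Lemma~\ref{le:regular} then yields $\slope(\mu)\le\sqrt{\F(\rho)}$.
\end{proof}

\section{Identification of the two gradient flows}\label{sec:flows}

\subsection{The case of a lower semicontinuous slope}

\begin{theorem}[Identification of the flows]\label{thm:flows}
Assume \eqref{eq:LSC}.
\begin{itemize}
\item[(i)] Let $f_0\in L^2$ be a probability density with $\int V^2f_0<\infty$. Then
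$\mu_t:=(\Ht_tf_0)\mm$ is a gradient flow of $\Ent$. The map $t\mapsto\Ent(\mu_t)$ is locally
absolutely continuous, and
\[
-\frac{\mathrm d}{\mathrm dt}\Ent(\mu_t)=|\dot\mu_t|^2=\slope^2(\mu_t)\qquad\text{for a.e. }t>0.
\]
\item[(ii)] If moreover $\slope$ is an upper gradient, then exactly one gradient flow of $\Ent$
starts from each $\mu_0=f_0\mm\in D(\Ent)$. When $f_0\in L^2$, this flow is $(\Ht_tf_0)\mm$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) By \eqref{eq:diss}, \eqref{eq:kuwada} and Theorem~\ref{thm:slope}, for a.e.\ $t$,
\[
|\dot\mu_t|^2\le\slope^2(\mu_t)=-\frac{\mathrm d}{\mathrm dt}\Ent(\mu_t)
\le\slope(\mu_t)\,|\dot\mu_t| .
\]
The last inequality holds by the definition of the slope. Hence all the terms are equal, and
\eqref{eq:EDE} follows by integration.

(ii) Along the curve of Proposition~\ref{prop:general}, both $|\dot\mu_t|$ and $\slope(\mu_t)$ are
at most $v(t)$. By the upper gradient property and \eqref{eq:v},
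\[
\Ent(\mu_0)-\Ent(\mu_t)\le\frac12\int_0^t\big(|\dot\mu_s|^2+\slope^2(\mu_s)\big)\dd s
\le\int_0^tv^2\le\Ent(\mu_0)-\Ent(\mu_t).
\]
This proves existence. For uniqueness we argue as in \cite{Gigli}. Suppose that two gradient flows
from $\mu_0$ differ at time $t$, and let $\mu$ be their average. The functionals $W_2^2$ and
$\slope^2=\F$ are convex, and $\Ent$ is strictly convex. So $\mu$ is locally absolutely continuous,
and averaging \eqref{eq:EDE} gives
\[
\Ent(\mu_0)-\Ent(\mu_t)>\frac12\int_0^t\big(|\dot\mu_s|^2+\slope^2(\mu_s)\big)\dd s .
\]
This contradicts the upper gradient property. The last assertion follows from (i).
\end{proof}

\subsection{Spaces satisfying $CD(K,\infty)$}

The space satisfies $CD(K,\infty)$ if any $\mu,\nu\in D(\Ent)$ with $W:=W_2(\mu,\nu)<\infty$ are
joined by a constant speed geodesic $(\mu_t)_{t\in[0,1]}$ such that
\[
\Ent(\mu_t)\le(1-t)\Ent(\mu)+t\,\Ent(\nu)-\tfrac K2t(1-t)W^2 .
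\]
Letting $t\downarrow0$ gives, with $K^-:=\max\{-K,0\}$,
\begin{equation}\label{eq:global}
\Ent(\mu)-\Ent(\nu)\le\slope(\mu)\,W+\tfrac12K^-W^2 .
\end{equation}

\begin{lemma}[Lower semicontinuity of the slope]\label{le:lsc}
Assume $CD(K,\infty)$. If $\mu_n=\rho_n\mm$ and $\mu=\rho\mm$ belong to $D(\Ent)$ and
$\rho_n\to\rho$ in $L^1$, then $\slope(\mu)\le\liminf_n\slope(\mu_n)$.
\end{lemma}

\begin{proof}
We may assume that $\slope(\mu_n)\to S<\infty$. Fix $\nu=\sigma\mm\in D(\Ent)$ with
$W:=W_2(\mu,\nu)<\infty$, and an optimal coupling $\ggamma$. Put $a_n:=\min\{\rho_n,\rho\}$,
$b_n:=\rho_n-a_n$ and $\delta_n:=\int b_n\to0$. We move $a_n$ along $\ggamma$ and leave $b_n$ at
rest. More precisely, let $\sigma_n\mm$ be the second marginal of $(a_n/\rho)(x)\,\ggamma$, and let
$\nu_n:=(\sigma_n+b_n)\mm$. Then $W_2(\mu_n,\nu_n)\le W$, $\sigma_n\le\sigma$ and
$\int\sigma_n=1-\delta_n$.

The function $\eta(r):=r\log r$ is superadditive and convex, so for $a,b\ge0$ and $0<\delta<1$
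\[
\eta(a)+\eta(b)\le\eta(a+b)\le\eta(a)+\eta(b)-a\log(1-\delta)-b\log\delta .
\]
Apply the left inequality to $a_n+b_n$, and the right one to $\sigma_n+b_n$ with
$\delta=\delta_n$ (if $\delta_n=0$, then $b_n=0$ and there is nothing to estimate). We find that
$\nu_n\in D(\Ent)$ and
\[
\Ent(\mu_n)-\Ent(\nu_n)\ge\int\eta(a_n)-\int\eta(\sigma_n)+\eta(1-\delta_n)+\eta(\delta_n).
\]
Since $a_n\to\rho$ and $\sigma_n\to\sigma$ in $L^1$ from below, \eqref{eq:dom} shows that the right
side tends to $\Ent(\mu)-\Ent(\nu)$. By \eqref{eq:global} for $\mu_n$ and $\nu_n$, we conclude that
$\Ent(\mu)-\Ent(\nu)\le SW+\frac12K^-W^2$. As $\nu$ is arbitrary, $\slope(\mu)\le S$.
\end{proof}

\begin{theorem}[Heat flow in $CD(K,\infty)$ spaces]\label{thm:CD}
Assume $CD(K,\infty)$.
\begin{itemize}
\item[(i)] On $D(\Ent)$ we have $\slope^2(\rho\mm)=\F(\rho)$. The slope is sequentially lower
semicontinuous under setwise convergence, and it is an upper gradient.
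\item[(ii)] Exactly one gradient flow $(\mu_t)$ of $\Ent$ starts from each
$\mu_0=f_0\mm\in D(\Ent)$.
\item[(iii)] If $f_0\in L^2$, then $\mu_t=(\Ht_tf_0)\mm$ for all $t\ge0$.
\end{itemize}
\end{theorem}

\begin{proof}
Lemma~\ref{le:lsc} gives \eqref{eq:LSC}, so $\slope^2=\F$ by Theorem~\ref{thm:slope}. Being convex
and lower semicontinuous in $L^1$, $\F$ is weakly lower semicontinuous. For probability densities,
setwise convergence is the same as weak convergence in $L^1$.

On a complete metric space, the descending slope of a lower semicontinuous $K$-geodesically convex
functional is an upper gradient \cite[Corollary 2.4.10]{Book}. To apply this to the measures at
finite distance from a given one, we check that $\Ent$ is $W_2$-lower semicontinuous. Let
$W_2(\mu_n,\mu)\to0$. For $\varphi\in C_b(X)$ put
$\omega_r(x):=\sup_{\sfd(x,y)<r}|\varphi(y)-\varphi(x)|$. These functions are universally
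measurable and decrease to $0$ as $r\downarrow0$, and
\[
\Big|\int\varphi\dd(\mu_n-\mu)\Big|\le\int\omega_r\dd\mu+2r^{-2}W_2^2(\mu_n,\mu)\sup|\varphi| .
\]
So $\mu_n\to\mu$ weakly. Also $\int V^2\dd\mu_n\to\int V^2\dd\mu$, since $V$ is Lipschitz. Finally,
when this moment is finite, $\Ent(\mu)+\int V^2\dd\mu$ is the relative entropy with respect to the
finite measure $\e^{-V^2}\mm$, which is weakly lower semicontinuous. This proves (i). Parts (ii) and
(iii) now follow from Theorem~\ref{thm:flows}.
\end{proof}

\end{document}
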